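# Products of two strong generators in von Neumann factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Shen, Shi and Wang proved that every nonzero operator in a separable factor is a product of two irreducible operators. They asked whether every operator on a separable Hilbert space is a product of finitely many strongly irreducible operators. We show that it is, and that two suffice in infinite dimensions. More generally, we determine the products of $k$ strongly irreducible operators in every separable factor, for every $k\ge2$. The operators can be chosen so that everything similar to one of them generates the factor. We also show that "irreducible operator" can be replaced by "generator" throughout the theorem of Ma, Shen, Shi and Wang.

## 1. Introduction

Let $M\subset B(H)$ be a von Neumann algebra with separable predual; we call such an algebra *separable*. Similarities are always implemented by invertible elements of $M$. An operator $X\in M$ is a *generator* if $W^*(X)=M$. Following [FJMS], it is a *strong generator* if every operator similar to it is a generator.

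When $M$ is a factor, $X$ is *irreducible* if it commutes with no nontrivial projection of $M$, and *strongly irreducible* if it commutes with no nontrivial idempotent of $M$. Every idempotent is similar to a projection, so strong generators are strongly irreducible. In type I factors the converse holds, by the double commutant theorem.

### Previous results

- Ma, Shen, Shi and Wang [MSSW] proved that every operator in a separable factor is a product of two irreducible operators, except $0\in M_n(\mathbb C)$ for odd $n\ge3$. Their Question 1.1 asks whether every operator on a separable Hilbert space is a product of finitely many strongly irreducible operators. The additive analogue is known, with three summands [JWu] and with two [JWa].
- Fang, Jiang, Ma and Shi [FJMS, Theorem C] constructed a strongly irreducible operator in every separable $\mathrm{II}_1$ factor, and a strong generator of the hyperfinite $\mathrm{II}_1$ factor.
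- A preprint of OpenAI [O] solves the generator problem by proving:

> **(G)** Every separable $\mathrm{II}_1$ factor is generated by two self-adjoint elements.

### New results

**Theorem A.** *Let $M$ be a separable factor and $k\ge2$. The set of products of $k$ strongly irreducible operators equals the set of products of $k$ strong generators. This set is:*

1. *all of $M$, if $M$ is of type $\mathrm I_\infty$, $\mathrm{II}_\infty$ or $\mathrm{III}$;*
2. *$\{T:\ker T=0\}$, if $M$ is of type $\mathrm{II}_1$;*
3. *$\{T:\dim\ker T\le k\}$, if $M=M_n(\mathbb C)$.*

**Theorem B.** *Every operator in a separable factor is a product of two generators, except $0\in M_n(\mathbb C)$ for odd $n\ge3$.*

Theorem A answers Question 1.1 of [MSSW] affirmatively, with the optimal number of factors. It shows that the analogous question has a negative answer in every separable $\mathrm{II}_1$ factor, and identifies the exact obstruction. It also shows that every separable factor has a strong generator.

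Part 1 holds for strong generators of any separable properly infinite algebra, and one of the two operators can be fixed independently of $T$ (Theorem 2.2). Part 3 is close to classical matrix factorization theorems [S, ST, Le]. We include a proof for completeness; the main content of the paper is infinite dimensional.

We use (G) only in Lemma 5.3 and Section 7, to obtain generation in $\mathrm{II}_1$ factors. Parts 1 and 3 of Theorem A, and all statements about strong irreducibility, are independent of it.

### Conventions

Strong generators are preserved by similarities, adjoints and multiplication by nonzero scalars. If $X$ is a strong generator and $\lambda\notin\sigma(X)\cup\{0\}$, then
$$X=\big(X(\lambda-X)^{-1}\big)(\lambda-X)\tag{1}$$
is a product of two strong generators, since $X$ is a rational function of each factor. This identity is from [MSSW, Lemma 2.1]. Thus a factorization into strong generators can always be lengthened.

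In a $\mathrm{II}_1$ factor, $\tau$ is the normalized trace. Every element has the form $u|x|$ with $u$ unitary. Hence the invertible elements are norm dense, and the traces of the kernel projection and the range projection of an element add up to $1$. "Masa" means maximal abelian $*$-subalgebra.

## 2. Properly infinite algebras

We use an invertibly weighted shift in the sense of Lambert [La].

**Proposition 2.1.** *A separable properly infinite von Neumann algebra $M$ has a left-invertible strong generator $V$ whose range projection is equivalent to its complement.*

*Proof.* Write $M=\mathcal N\bar\otimes B(\ell^2)$, where the diagonal matrix units $p_0,p_1,\dots$ are all equivalent to $1$. Identify $\mathcal N$ with $p_0Mp_0$.

Choose a countable set of self-adjoint elements of $\mathcal N$ such that every self-adjoint element is a strong limit of a bounded sequence from the set. Walk from $0$ to each member of the set and back, along a line segment and in small steps. This gives a self-adjoint sequence $x_0=0,x_1,\dots$ containing the set, such that $x_n$ commutes with $x_{n+1}$ and $\|x_{n+1}-x_n\|\le1$. Define
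$$V(\xi\otimes\delta_n)=\exp(x_{n+1}-x_n)\xi\otimes\delta_{n+1}.$$
Then $V$ is left invertible, $V^n$ has range $\bigoplus_{j\ge n}p_jH$, and $V^n(\xi\otimes\delta_0)=\exp(x_n)\xi\otimes\delta_n$. Also $1-p_0\sim1\sim p_0$.

Let $Z=GVG^{-1}$ and $P=W^*(Z)$. Let $r_n\in P$ be the range projection of $Z^n$, and put $e=1-r_1$. The operator $g=p_0G^{-1}e$ is a bijection $eH\to p_0H$, with inverse $eGp_0$.

Put $y_n=(1-r_{n+1})Z^ne\in P$. For $\zeta\in eH$,
$$\|y_n\zeta\|=\operatorname{dist}(GV^nG^{-1}\zeta,\ G\operatorname{ran}V^{n+1}),\qquad
\operatorname{dist}(V^nG^{-1}\zeta,\ \operatorname{ran}V^{n+1})=\|\exp(x_n)g\zeta\|.$$
With $C=\max(\|G\|,\|G^{-1}\|)$, it follows that
$$C^{-2}g^*\exp(2x_n)g\le y_n^*y_n\le C^2g^*\exp(2x_n)g.\tag{2}$$

Let $s\in eMe$ be self-adjoint. Computing the exponential in $eMe$, write $\exp(s)=g^*\exp(2x)g$ with $x\in\mathcal N$ self-adjoint. Apply (2) along a bounded sequence of the $x_n$ converging strongly to $x$. A weak cluster point $h\in ePe$ of the corresponding $y_n^*y_n$ satisfies
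$$C^{-2}\exp(s)\le h\le C^2\exp(s).$$
The logarithm is operator monotone, so $\|\log h-s\|\le2\log C$. Thus every self-adjoint element of $eMe$ is within $2\log C$ of $P$. Applying this to large multiples of $s$ gives $s\in P$. Hence $eMe\subset P$.

The polar part of $y_n$ is a partial isometry in $P$ from $e$ onto $r_n-r_{n+1}$. These projections sum to $1$, because $\bigcap_n\operatorname{ran}Z^n=0$. Therefore $P=M$. ∎

The next argument adapts the series in Caradus's theorem on universal operators [C].

**Theorem 2.2.** *With $M$ and $V$ as above, every $T\in M$ equals $XV$ for a strong generator $X$.*

*Proof.* Let $w\in M$ be a unitary interchanging $p_0$ and $1-p_0$. Then $U=wV^*w^*$ is a right-invertible strong generator, and $UV=0$. Choose $R,L\in M$ with $UR=1=LV$. For small $\varepsilon>0$, the series
$$G=\sum_{j\ge0}\varepsilon^jR^j(TL)^j$$
converges, $\|G-1\|<1$, and $G=1+\varepsilon RGTL$. Hence $UGV=\varepsilon GT$, so
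$$T=(\varepsilon^{-1}G^{-1}UG)\,V.\qquad∎$$

Together with (1), this proves Theorem A(1).

**In Sections 3–7, $M$ is a separable $\mathrm{II}_1$ factor.**

## 3. The obstruction in type $\mathrm{II}_1$

**Proposition 3.1.** *Every strongly irreducible $X\in M$ is injective. Hence so is every product of such operators.*

*Proof.* Suppose $\ker X\ne0$. Let $K_j$ and $R_j$ be the kernel and range projections of $X^j$, and let $S_j$ be the range projection of $X^jK_{j+1}$. Then $S_j\le K_1\wedge R_j$. By rank–nullity,
$$\tau(S_j)=\tau(K_{j+1})-\tau(K_j)=\tau(R_j)-\tau(R_{j+1})=\tau(K_1\wedge R_j).$$
So $S_j=K_1\wedge R_j$ and $\tau(S_j)\to0$. Since $S_0\ne0$, there is $N\ge1$ with $S_{N-1}\not\le R_N$. Equivalently, $(1-R_N)X^{N-1}K_N\ne0$.

This operator is bounded below on the range of some projection $e\le K_N$ with $0<\tau(e)<1/N$. Hence there is $\beta\in eM(1-R_N)$ with
$$\beta X^{N-1}e=e,\qquad X^Ne=0,\qquad\beta X^N=0.$$
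Let $\Phi$ be the row $(e,Xe,\dots,X^{N-1}e)$, and let $\Psi$ be the column with entries $\beta X^{N-1},\dots,\beta X,\beta$. If $J\in M_N(eMe)$ is the lower shift, then $X\Phi=\Phi J$ and $\Psi X=J\Psi$.

The matrix $\Psi\Phi$ is lower unitriangular and commutes with $J$. Thus $\Phi(\Psi\Phi)^{-1}\Psi$ is an idempotent of $M$ commuting with $X$. Its trace is $N\tau(e)\in(0,1)$, so $X$ is not strongly irreducible. ∎

## 4. A triangular factorization with normal diagonal

Let $\mathcal N$ be a $\mathrm{II}_1$ factor. Call a product $LtU$ in $M_m(\mathcal N)$ *regular* if:

- $L$ is lower unitriangular and $U$ is upper unitriangular;
- $L_{i+1,i}\ne0$ and $U_{i,i+1}\ne0$ for all $i<m$;
- $t=\operatorname{diag}(t_1,\dots,t_m)$ is normal and injective.

**Proposition 4.1.** *Let $T\in M$ be injective. For some identification $M=M_n(\mathcal N)$, the operator $T$ is similar to a regular product in which $t_1$ is a scalar.*

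We use an induction on Schur complements, as in Sourour's theorem [S]. Write $\delta_1,\delta_2,\dots$ for the standard columns over $\mathcal N$. We will use the following observation twice. If $\phi$ is a bounded linear surjection from a Banach space onto $\mathcal N$, then $\{v:\phi(v)\text{ is invertible}\}$ is open and dense, by the open mapping theorem.

**Lemma 4.2.** *Let $m\ge2$, and let $S\in M_m(\mathcal N)$ be injective with $S\delta_1=\delta_2$. Let $c$ be a column with $c_2\neq0$, and $b$ a row with $b_1\ne0$. There is an invertible $G$ such that $GSG^{-1}$ is a regular product, $(Gc)_1\ne0$ and $(bG^{-1})_1\ne0$. If $m\ge3$, then $t_1$ can be taken scalar.*

*Proof.* First let $m=2$. Then $S=\begin{pmatrix}0&-d\\1&s\end{pmatrix}$ with $d$ injective. Write $d=u|d|$ with $u$ unitary. Put $x=\varepsilon u$ and $G=\begin{pmatrix}1&x\\0&1\end{pmatrix}$. Then
$$GSG^{-1}=\begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix}
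\begin{pmatrix}\varepsilon u&0\\0&\varepsilon^{-1}|d|\end{pmatrix}
\begin{pmatrix}1&s-x-\varepsilon^{-1}|d|\\0&1\end{pmatrix}.$$
This is regular for small $\varepsilon>0$. Moreover $(bG^{-1})_1=b_1$, and $(Gc)_1=c_1+\varepsilon uc_2$ vanishes for at most one $\varepsilon$.

Now let $m\ge3$, and write
$$S=\begin{pmatrix}0&K_1\\1&K_2\\0&K_3\end{pmatrix},\qquad
K=\begin{pmatrix}K_1\\K_3\end{pmatrix}\in M_{m-1}(\mathcal N),$$
where $K_1$ and $K_2$ are rows.

*We may assume that $K_1$ is right invertible.* The matrix $K$ is injective, since $K\eta=0$ implies $S(-K_2\eta,\eta)=0$. As $m-1\ge2$, some spectral projection of $KK^*$ for an interval $[\gamma,\infty)$, $\gamma>0$, has normalized trace at least $1/(m-1)$. Choose a column $w$ with $w^*w=1$ and range under this projection. Then $w=Kw'$ for a bounded column $w'$.

By the observation, there is a row $\ell$ with both $\ell_1$ and $\ell w$ invertible. Normalize it to $\ell=(1,y)$. Then $\ell K=K_1+yK_3$ is right invertible. Conjugate $S$ by the matrix obtained from the identity by replacing its first row with $(1,0,y)$, and transform $c$ and $b$ accordingly. This replaces $K_1$ by $K_1+yK_3$ and preserves the hypotheses.

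*The induction step.* Put $G_\varepsilon=1+\varepsilon\delta_1\delta_2^*$, and let $\delta$ be the first standard column of length $m-1$. Then
$$G_\varepsilon SG_\varepsilon^{-1}
=\begin{pmatrix}\varepsilon&\beta_\varepsilon\\\delta&D_\varepsilon\end{pmatrix}
=\begin{pmatrix}1&0\\\varepsilon^{-1}\delta&1\end{pmatrix}
\begin{pmatrix}\varepsilon&0\\0&S_\varepsilon\end{pmatrix}
\begin{pmatrix}1&\varepsilon^{-1}\beta_\varepsilon\\0&1\end{pmatrix},$$
where $S_\varepsilon=D_\varepsilon-\varepsilon^{-1}\delta\beta_\varepsilon$ is injective. As $\varepsilon\to0$, we have $\beta_\varepsilon\to K_1$ and $\varepsilon S_\varepsilon\to-\delta K_1$.

By the observation, there is a column $v$ of length $m-1$ with both $K_1v$ and $v_2$ invertible. The matrix with columns $v,\varepsilon S_\varepsilon v,\delta_3,\dots,\delta_{m-1}$ converges to the invertible matrix
$$B_0=[\,v,\ -\delta K_1v,\ \delta_3,\dots,\delta_{m-1}],$$
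and $(B_0^{-1}\delta)_2=-(K_1v)^{-1}$. So we can fix a small $\varepsilon>0$ such that $B=[v,S_\varepsilon v,\delta_3,\dots,\delta_{m-1}]$ is invertible and
$$(B^{-1}\delta)_2\ne0,\qquad(\beta_\varepsilon B)_1\ne0,\qquad c_1+\varepsilon c_2\ne0.$$

Apply the induction hypothesis to $B^{-1}S_\varepsilon B$, the column $B^{-1}\delta$ and the row $\beta_\varepsilon B$. We obtain an invertible $F$ such that $FS_\varepsilon F^{-1}=L't'U'$ is regular, $(F\delta)_1\ne0$ and $(\beta_\varepsilon F^{-1})_1\ne0$. For $G=(1\oplus F)G_\varepsilon$, the product
$$GSG^{-1}=\begin{pmatrix}1&0\\\varepsilon^{-1}F\delta&L'\end{pmatrix}
\begin{pmatrix}\varepsilon&0\\0&t'\end{pmatrix}
\begin{pmatrix}1&\varepsilon^{-1}\beta_\varepsilon F^{-1}\\0&U'\end{pmatrix}$$
is regular. Finally, $(Gc)_1=c_1+\varepsilon c_2$ and $(bG^{-1})_1=b_1$. ∎

*Proof of Proposition 4.1.* If $T$ is scalar, take $n=1$. Otherwise $(1-p)Tp\ne0$ for some projection $p$. Choose $e\le p$ of trace $1/n$, with $n\ge3$, such that $(1-p)T$ is bounded below on $eH$. Then $(\xi,\eta)\mapsto\xi+T\eta$ is bounded below on $eH\oplus eH$.

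Identify $M$ with $M_n(eMe)$, with $e$ as the first diagonal matrix unit. The matrix $[\delta_1,T\delta_1]$ is bounded below, and the orthogonal complement of its range has trace $(n-2)/n$. It can therefore be completed to an invertible matrix $B$. Apply Lemma 4.2 to $B^{-1}TB$, with $c=\delta_2$ and $b=\delta_1^*$. ∎

## 5. Four lemmas

The first lemma identifies data of a triangular operator that survive every similarity.

**Lemma 5.1.** *Let $\mathcal A\subset M$ be a masa, and let $e_1,\dots,e_m\in\mathcal A$ be projections with sum $1$. Let $X\in M$ satisfy $e_iXe_j=0$ for $i<j$, and suppose that $a=\sum_je_jXe_j$ satisfies $W^*(a)=\mathcal A$. For every invertible $G\in M$, the algebra $W^*(GXG^{-1})$ is unitarily conjugate in $M$ to a von Neumann algebra $\mathcal B\supset\mathcal A$ such that, for some $z\in M$,*
$$e_{j+1}(X+za-az)e_j\in\mathcal B\qquad(1\le j<m).$$

*Proof.* We first show that every $Z\in B(H)$ commuting with $X$ is lower triangular. Otherwise choose $Z_{ij}=e_iZe_j\ne0$ with $j-i>0$ maximal. The $(i,j)$ entry of $XZ=ZX$ reads $aZ_{ij}=Z_{ij}a$. By Fuglede's theorem, $Z_{ij}$ commutes with $e_i\in W^*(a)$. This forces $Z_{ij}=0$, a contradiction.

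Let $P=W^*(GXG^{-1})$ and $F_j=\sum_{i\ge j}e_i$. By the first paragraph, each subspace $GF_jH$ is invariant under $P'$. So its projection lies in $P$, and this projection has trace $\tau(F_j)$. After multiplying $G$ on the left by a unitary of $M$, we may assume $GF_jH=F_jH$ for all $j$.

Now all $e_j$ lie in $P$, and $G=g(1+z)$, with $g$ block diagonal and invertible and $z$ strictly lower triangular. The diagonal part $gag^{-1}$ of $GXG^{-1}$ belongs to $P$. By Fuglede's theorem again, $P'$ commutes with $g\mathcal Ag^{-1}$. Thus $g\mathcal Ag^{-1}\subset P$.

For each unitary $u\in\mathcal A$, the algebra $P$ contains
$$(gug^{-1})^*(gug^{-1})=(g^*)^{-1}(u^*g^*gu)g^{-1}.$$
Let $h$ be the element of least $2$-norm in the weakly closed convex hull of the operators $u^*g^*gu$. It is positive and invertible. It commutes with $\mathcal A$, so it lies in $\mathcal A$. Therefore $P$ contains
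$$(g^*)^{-1}hg^{-1}\cdot gh^{-1}g^{-1}=(gg^*)^{-1}.$$
Write $g=|g^*|w$ with $w$ unitary. Since $|g^*|\in P$, the algebra $\mathcal B=g^{-1}Pg$ equals $w^*Pw$. It contains $\mathcal A$ and $(1+z)X(1+z)^{-1}$. The $(j+1,j)$ entry of the last operator is $e_{j+1}(X+za-az)e_j$. ∎

**Lemma 5.2.** *Let $e,e'$ be nonzero projections in a masa $\mathcal A\subset M$. There is $\kappa\in eMe'$ with $\|p\kappa p'\|=1$ for all nonzero projections $p\in\mathcal Ae$ and $p'\in\mathcal Ae'$.*

*Proof.* Split a nonzero projection $f\in\mathcal A$ into $N$ projections of $\mathcal A$ of equal trace, and extend these to matrix units $v_{ij}\in M$. The projection $g=N^{-1}\sum_{i,j}v_{ij}\le f$ satisfies
$$\tau(gx)=\tau(fx)/N\qquad(x\in\mathcal A).$$

Choose countable families of nonzero projections of rational trace that are $\|\cdot\|_1$-dense among the projections of $\mathcal Ae$ and of $\mathcal Ae'$, respectively. List all pairs $(f_n,f_n')$ from the two families. The construction above gives $g_n\le f_n$ and $g_n'\le f_n'$ of a common trace $2\theta_n$, with $\theta_{n+1}\le\theta_n/3$.

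The projection $g_n\wedge(1-\bigvee_{m>n}g_m)$ has trace at least $\theta_n$, and so does its primed analogue. Choose a partial isometry $w_n$ with $\tau(w_n^*w_n)=\theta_n$, with final projection under the former and initial projection under the latter. The final projections are mutually orthogonal, as are the initial projections. So $\kappa=\sum_nw_n$ is a partial isometry in $eMe'$.

Given $p,p'$ and $\varepsilon>0$, choose $n$ with
$$\tau(f_n(1-p))\le\varepsilon^2\tau(f_n),\qquad\tau(f_n'(1-p'))\le\varepsilon^2\tau(f'_n).$$
The same inequalities hold for $g_n$ and $g_n'$. By Cauchy–Schwarz, $\|(1-p)w_n\|_1$ and $\|w_n(1-p')\|_1$ are at most $\sqrt2\,\varepsilon\theta_n$. Thus $\|w_n-pw_np'\|_1\le3\varepsilon\theta_n$, and
$$\theta_n\|p\kappa p'\|\ge|\tau((pw_np')^*\kappa)|\ge\tau(w_n^*\kappa)-3\varepsilon\theta_n=(1-3\varepsilon)\theta_n.\qquad∎$$

The next lemma turns (G) into a generation criterion that tolerates errors.

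**Lemma 5.3.** *Let $q_0\ge q_1\ge\cdots$ be nonzero projections with $\tau(q_l)=\tau(q_{l-1})/2$. There are positive contractions $h_l\in q_{l-1}Mq_{l-1}$ and numbers $0<\varepsilon_l\le2^{-l}$, for $l\ge1$, with the following property. If a von Neumann subalgebra $\mathcal B\subset M$ contains every $q_l$, and $\operatorname{dist}(h_l,\mathcal B)<\varepsilon_l$ in operator norm for all large $l$, then $q_mMq_m\subset\mathcal B$ for some $m$.*

*Proof.* Choose $v_l$ with $v_l^*v_l=q_l$ and $v_lv_l^*=q_{l-1}-q_l$. By (G), choose self-adjoint contractions $s_l,s_l'$ generating $q_lMq_l$. Put
$$h_l=\tfrac14\big(2q_{l-1}+s_l+v_ls_l'v_l^*+v_l+v_l^*\big).$$
Then $v_l=4(q_{l-1}-q_l)h_lq_l$. The $*$-algebra generated by $h_l,q_l,q_{l-1}$ contains $v_l,s_l,s'_l$, so it is $\|\cdot\|_2$-dense in $q_{l-1}Mq_{l-1}$.

For $m<l$, let $W_{m,l}$ be the row of the $2^{l-m}$ products $w_{m+1}\cdots w_l$ with $w_i\in\{q_i,v_i\}$. It is a product of amplifications of the rows $(q_i,v_i)$, and $W_{m,l}W_{m,l}^*=q_m$.

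Fix a $\|\cdot\|_2$-dense sequence $(\xi_j)$ in $M$. For fixed $l$, the matrices $W_{m,l}^*\xi_jW_{m,l}$ with $m<l$ and $j\le l$ have finitely many entries. Approximate each entry within $8^{-l}/2$ in $2$-norm by a polynomial in $h_l,q_l,q_{l-1}$. Choose $\varepsilon_l\le2^{-l}$ so that moving $h_l$ by less than $\varepsilon_l$ in norm changes each of these polynomials by less than $8^{-l}/2$.

Let $\mathcal B$ be as in the statement. Fix $m$ such that $\operatorname{dist}(h_i,\mathcal B)<\varepsilon_i$ for all $i>m$, and $\prod_{i>m}(1+4\varepsilon_i)\le5/4$. For $i>m$ there are $v_i'\in\mathcal B$ with $\|v_i'-v_i\|\le4\varepsilon_i$. Substituting these in $W=W_{m,l}$ gives a row $W'$ over $\mathcal B$ with $\|W'-W\|\le1/4$.

Let $x=q_m\xi_jq_m$ and $l>\max(m,j)$. Since $\|W'W^*-q_m\|\le1/4$,
$$\|x-W'(W^*xW)W'^*\|_2\le\tfrac9{16}\|x\|_2.$$
The matrix $W^*xW=W^*\xi_jW$ has at most $4^l$ entries, each within $8^{-l}$ of $\mathcal B$ in $2$-norm. Hence $W'(W^*xW)W'^*$ is within $2\cdot2^{-l}$ of $\mathcal B$ in $2$-norm. Letting $l\to\infty$ and using density, we obtain
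$$\operatorname{dist}_2(x,\mathcal B)\le\tfrac9{16}\|x\|_2\qquad\text{for all }x\in q_mMq_m.$$
Apply this to $x-E_{\mathcal B}(x)\in q_mMq_m$, where $E_{\mathcal B}$ is the trace-preserving conditional expectation. This element is orthogonal to $\mathcal B$, so it is zero. ∎

**Lemma 5.4.** *Let $t,a_0,\rho$ be Borel functions on $[0,1]$ with $0<|t|<|a_0|<1$ and $\rho>0$. There is a Borel function $a$ such that $a$ and $t/a$ are one-to-one and*
$$|t|<|a|<1,\qquad|a-a_0|<\rho,\qquad|t/a-t/a_0|<\rho.$$

*Proof.* We seek $a=re^{-i\theta}t/|t|$ with $(r,\theta)\in(0,1)\times(0,2\pi)$. Then $|a|=r$ and $\arg(t/a)=\theta$. At each point the three inequalities hold for a nonempty open set of pairs $(r,\theta)$. So $[0,1]$ splits into countably many Borel sets $B_j$ such that on $B_j$ they hold throughout a fixed nondegenerate closed rational rectangle $I_j\times I_j'$.

Cantor sets are nowhere dense, so we can inductively choose pairwise disjoint Cantor sets $C_j\subset I_j$, and likewise $C_j'\subset I_j'$. On $B_j$, let $r$ and $\theta$ be Borel injections into $C_j$ and $C_j'$. Then $r$ and $\theta$ are one-to-one on $[0,1]$. ∎

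## 6. Proof of Theorem A(2)

By Proposition 3.1 and (1), it suffices to write an injective $T$ as a product of two strong generators. After a similarity and a rescaling, Proposition 4.1 lets us assume that $T=LtU$ is regular, that $\|t\|<1/2$, and that $t_1$ is scalar.

Let $E_1,\dots,E_n$ be the diagonal matrix units. Choose a masa $\mathcal A\cong L^\infty[0,1]$ containing $t$ and the $E_i$, and identify its projections with measurable sets. We will construct $a,a'\in\mathcal A$ with $aa'=t$, and $\kappa\in M$ with $\kappa^2=0$. The two factors will be
$$X=La(1+\kappa),\qquad Y=(1-\kappa)a'U.\tag{3}$$
Then $XY=T$.

### Step 1. Projections

Let $\mu_i$ be the essential infimum of $|t|$ on $E_i$. The set
$$\Omega_i=\{\lambda\in\mathbb C:\mu_i<|\lambda|<1\}$$
is open and connected. Fix a countable dense subset $\Lambda_i$ of it. Choose the following nonzero projections in $\mathcal A$, all mutually orthogonal:

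- (i) for each $i$ and $\lambda\in\Lambda_i$, four projections $c^\pm_{i,\lambda},d^\pm_{i,\lambda}\le E_i$ on which $|t|<|\lambda|$;
- (ii) for each $i<n$, projections $\alpha_i^-\le E_i$ and $\alpha_i^+\le E_{i+1}$ with $\alpha_i^+L\alpha_i^-\ne0$;
- (iii) for each $i<n$, projections $\beta_i^+\le E_i$ and $\beta_i^-\le E_{i+1}$ with $\beta_i^+U\beta_i^-\ne0$;
- (iv) projections $f,q\le E_1$.

This is possible for the following reason. Each requirement can be met by projections of arbitrarily small trace. For (ii) and (iii), use regularity and repeated halving: if $pxp'\ne0$ and both $p$ and $p'$ are halved, one of the four resulting corners of $x$ is nonzero. Each requirement also survives the deletion of a set of sufficiently small measure. So we meet the countably many requirements in turn, with sufficiently rapidly decreasing traces, and then delete from each projection all later ones.

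Shrink $f$ or $q$ so that $\tau(f)=2\tau(q)$. Split $E_i=e_i^++e_i^-$ in $\mathcal A$ so that every projection with superscript $+$ lies under $\sum_ie_i^+$, every projection with superscript $-$ lies under $\sum_ie_i^-$, and $q\le e_1^+$, $f\le e_1^-$.

### Step 2. The operator $\kappa$

Choose $q=q_0\ge q_1\ge\cdots$ in $\mathcal A$ with successively halved traces. Take $h_l$ and $\varepsilon_l$ from Lemma 5.3. Split $f=\sum_{l\ge1}f_l$ in $\mathcal A$ with $\tau(f_l)=\tau(q_{l-1})$, and let $u_l$ be a partial isometry from $q_{l-1}$ onto $f_l$.

Take $\kappa_i\in e_i^-Me_i^+$ from Lemma 5.2, and put
$$\kappa=\sum_{i=1}^n\kappa_i-f\kappa_1q+\sum_{l\ge1}2^{-l}u_lh_l^{1/2}.$$
Then $\kappa=\sum_ie_i^-\kappa e_i^+$, so $\kappa^2=0$. For nonzero projections $p\in\mathcal Ae_i^-$ and $p'\in\mathcal Ae_i^+$,
$$\|p\kappa p'\|=1\quad\text{whenever }pf=0\text{ or }p'q=0.\tag{4}$$
Also
$$f_l\kappa q_{l-1}=2^{-l}u_lh_l^{1/2}.\tag{5}$$

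### Step 3. The functions $a$ and $a'$

By halving, choose sequences of projections $\alpha^\pm_{i,l}\le\alpha_i^\pm$ and $\beta^\pm_{i,l}\le\beta_i^\pm$ in $\mathcal A$, decreasing to $0$ as $l\to\infty$, with $\alpha^+_{i,l}L\alpha^-_{i,l}\ne0$ and $\beta^+_{i,l}U\beta^-_{i,l}\ne0$.

Choose a Borel function $\rho>0$ that has essential infimum $0$ on each projection in (i), and satisfies almost everywhere
$$\begin{aligned}
\rho&\le\|\alpha^+_{i,l}L\alpha^-_{i,l}\|/l&&\text{on }\alpha^+_{i,l}+\alpha^-_{i,l},\\
\rho&\le\|\beta^+_{i,l}U\beta^-_{i,l}\|/l&&\text{on }\beta^+_{i,l}+\beta^-_{i,l},\\
\rho&\le4^{-l}\varepsilon_l&&\text{on }f_l+q_{l-1}.
\end{aligned}$$
Such a function exists because almost every point is subject to only finitely many of these bounds.

Set $a_0=\lambda$ on $c^\pm_{i,\lambda}$, $a_0=t/\lambda$ on $d^\pm_{i,\lambda}$, $a_0=2t$ on $\beta_i^\pm$, and $a_0=1/2$ elsewhere. Then $0<|t|<|a_0|<1$, after modification on a null set. Take $a$ from Lemma 5.4 and put $a'=t/a$.

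A bounded one-to-one Borel function generates $L^\infty[0,1]$, so $W^*(a)=W^*(a')=\mathcal A$. On $E_i$, both functions take values in $\Omega_i$ almost everywhere. By (i) and the choice of $\rho$, we also have:

> $(*)$ The essential ranges of $a$ and of $a'$, on each of $e_i^+(1-q)$ and $e_i^-(1-f)$, contain $\Omega_i$.

### Step 4. $X$ is a strong generator

The operator $X$ in (3) is lower triangular for the order $e_1^+,e_1^-,\dots,e_n^+,e_n^-$. Its diagonal part is $a$, and its subdiagonal entries are
$$e_i^-Xe_i^+=a\,e_i^-\kappa e_i^+,\qquad e_{i+1}^+Xe_i^-=e_{i+1}^+Le_i^-\,a.$$
Fix an invertible $G$, and take $\mathcal B$ and $z$ from Lemma 5.1. We must show that $\mathcal B=M$.

Put $C=\|\kappa\|+\|L\|+2\|z\|$. Let $(e,y,e')$ be either $(e_i^-,\kappa,e_i^+)$ or $(e_{i+1}^+,L,e_i^-)$. Suppose that $p\le e$ and $p'\le e'$ are projections in $\mathcal A$, and that $|a-\lambda|\le r$ on $p+p'$. Since $za-az=z(a-\lambda)-(a-\lambda)z$, we have
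$$x:=p(X+za-az)p'\in\mathcal B,\qquad\|x-\lambda\,pyp'\|\le Cr.\tag{6}$$

Let $\pi\in\mathcal B'\cap M$ be a projection. Since $\mathcal A\subset\mathcal B$ is a masa, $\pi\in\mathcal A$. If $x\ne0$ in (6), then it is impossible for one of $p,p'$ to lie under $\pi$ and the other under $1-\pi$.

**(a) $\pi$ is constant on each $E_i$.** Consider an open disc in $\Omega_i$ with centre $\lambda$ and radius $r<|\lambda|/C$. Let $\chi$ be the part of $E_i$ on which $a$ lies in this disc. By $(*)$, there is $\pi_0\in\{\pi,1-\pi\}$ with $p'=\pi_0\chi e_i^+(1-q)\ne0$.

If $p=(1-\pi_0)\chi e_i^-$ were nonzero, then (4) and (6) would give $x\ne0$, which is impossible. Hence $\chi e_i^-\le\pi_0$. Now take $p=\chi e_i^-(1-f)$, which is nonzero by $(*)$. The same argument gives $(1-\pi_0)\chi e_i^+=0$. Thus $\pi$ is constant on $\chi$.

By $(*)$, overlapping discs give the same constant. Since $\Omega_i$ is connected, all the discs give the same constant. Countably many of them cover $\Omega_i$, which proves (a).

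**(b) $\mathcal B'\cap M=\mathbb C1$.** Apply (6) with
$$p=\alpha^+_{i,l},\qquad p'=\alpha^-_{i,l},\qquad\lambda=\tfrac12,\qquad r=\|pLp'\|/l.$$
For $l>2C$ we get $x\ne0$. So $\pi$ has the same value on $E_i$ and $E_{i+1}$. Hence $\pi\in\{0,1\}$.

**(c) $\mathcal B=M$.** Apply (6) with $p=f_l$, $p'=q_{l-1}$, $\lambda=1/2$ and $r=4^{-l}\varepsilon_l$. By (5),
$$\operatorname{dist}(u_lh_l^{1/2},\mathcal B)\le2C\,2^{-l}\varepsilon_l.$$
Since $h_l=(u_lh_l^{1/2})^*(u_lh_l^{1/2})$, it follows that $\operatorname{dist}(h_l,\mathcal B)<\varepsilon_l$ for large $l$. Lemma 5.3 gives $q_mMq_m\subset\mathcal B$ for some $m$.

By (b), $\mathcal B$ is a finite factor. So there are finitely many partial isometries $w_j\in\mathcal B$ with $w_j^*w_j\le q_m$ and $\sum_jw_jw_j^*=1$. Every $s\in M$ then equals $\sum_{i,j}w_i(w_i^*sw_j)w_j^*$, which lies in $\mathcal B$.

### Step 5. $Y$ is a strong generator

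The operator $Y$ is lower triangular for the order $e_n^+,e_n^-,\dots,e_1^+,e_1^-$. Its diagonal part is $a'$, and its subdiagonal entries are
$$e_i^-Ye_i^+=-e_i^-\kappa e_i^+\,a',\qquad e_i^+Ye_{i+1}^-=a'\,e_i^+Ue_{i+1}^-.$$
So (6) holds with $Y,a',-\kappa,U$ in place of $X,a,\kappa,L$, for the triples $(e_i^-,-\kappa,e_i^+)$ and $(e_i^+,U,e_{i+1}^-)$.

Part (a) is unchanged. In (b), use $\beta^\pm_{i,l}$, on which $|a'-1/2|<\rho$. In (c), use the nonzero scalar $\lambda=2t_1$, since $|a'-2t_1|<\rho$ on $f+q$. This only replaces the constant $2C$ by $C/|\lambda|$. Theorem A(2) follows. ∎

**Remark.** Parts (a) and (b) already show that $X$ and $Y$ are strongly irreducible. They use no special property of $h_l$ or $\varepsilon_l$, so for this conclusion one may take $h_l=0$ and $\varepsilon_l=1$. Hence the description of products of strongly irreducible operators does not depend on (G).

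## 7. Proof of Theorem B

For infinite factors, use Theorem 2.2. In $M_n(\mathbb C)$, generators are the same as irreducible operators, so the assertion is the theorem of [MSSW]. It remains to treat an arbitrary, possibly noninjective, operator in a $\mathrm{II}_1$ factor.

If $\tau(p)\le\tau(e)$, then the elements of $eMp$ that are bounded below on $pH$ are dense in $eMp$. Indeed, write $x=w|x|$ with $w^*w=p$ and $ww^*\le e$, and consider $w(|x|+\varepsilon p)$.

**Lemma 7.1.** *The generators of a separable $\mathrm{II}_1$ factor form a norm-dense $G_\delta$ set.*

*Proof.* An element is a generator exactly when its $*$-polynomials approximate each member of a countable $\|\cdot\|_2$-dense set. This is a countable intersection of open conditions.

For density we adapt the argument of [RR]. Start from $x+iy$ with $x,y$ self-adjoint. Perturb $x$ to have finite spectrum, halve its spectral projections, and separate the eigenvalues. We may thus assume that $x=\sum_j\lambda_je_j$, with distinct $\lambda_j$ and $\tau(e_1)=\tau(e_2)\ge\tau(e_j)$ for all $j$.

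Perturb $y$, keeping it self-adjoint, so that $e_1ye_j$ is bounded below on $e_jH$ for each $j\ge2$. Let $u_j$ be its polar part. Then $u_j^*u_j=e_j$ and $u_2u_2^*=e_1$.

By (G), choose self-adjoint generators $s,s'$ of $e_1Me_1$. For small $\varepsilon>0$, the von Neumann algebra generated by $x+\varepsilon(s+u_2^*s'u_2)$ and $y$ contains all $e_j$, all $u_j$, and $s,s'$. So it is $M$. ∎

Call $X$ *admissible* if some relatively clopen subset of $\sigma(X)$ not containing $0$ has a Riesz idempotent of trace at least $1/2$. This is an open condition, invariant under adjoints. Invertible operators are admissible.

**Lemma 7.2.** *If $X$ is admissible, then $XG$ is a generator for some $G$ arbitrarily close to $1$. The same holds for $GX$.*

*Proof.* Let $e$ be the range projection of the Riesz idempotent, so that $\tau(e)\ge1/2$. Relative to $e$ and $1-e$, we have $X=\begin{pmatrix}A&B\\0&D\end{pmatrix}$, with $A$ invertible and $\sigma(A)\cap\sigma(D)=\varnothing$.

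Choose a generator $A'$ of $eMe$ close to $A$, and choose $B'$ close to $B$ and bounded below on $(1-e)H$. Then
$$G=\begin{pmatrix}A^{-1}A'&A^{-1}(B'-B)\\0&1\end{pmatrix}\quad\text{gives}\quad XG=\begin{pmatrix}A'&B'\\0&D\end{pmatrix}.$$
The algebra $W^*(XG)$ contains $e$, which is the range projection of a Riesz idempotent of $XG$. So it contains $eMe$ and the polar part of $B'$, and therefore equals $M$. Taking adjoints gives the second assertion. ∎

Every $T\in M$ is a product $X_0Y_0$ of admissible operators:

- If the kernel projection of $T$ has trace at least $1/2$, choose a projection $e$ of trace $1/2$ with $Te=0$. Take $X_0=e+\varepsilon T$ and $Y_0=\varepsilon^{-1}(1-e)$, with $\varepsilon>0$ small.
- Otherwise, write $T=hu$ with $h\ge0$ and $u$ unitary. Choose $\gamma>0$ such that $e=1_{[\gamma,\infty)}(h)$ has trace at least $1/2$. Take $X_0=e+h(1-e)/(2\gamma)$ and $Y_0=(he+2\gamma(1-e))u$.

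For $G$ in a small open ball about $1$, both $X_0G$ and $G^{-1}Y_0$ are admissible. By Lemmas 7.1 and 7.2, each of them is a generator for a dense $G_\delta$ set of $G$ in this ball. Baire's theorem gives a $G$ for which both are generators, and $T=(X_0G)(G^{-1}Y_0)$. ∎

## 8. Matrices: proof of Theorem A(3)

In $M_n(\mathbb C)$, the strongly irreducible matrices and the strong generators are exactly the matrices similar to a single Jordan block. Call them *blocks*. A block has nullity at most $1$, so a product of $k$ blocks has nullity at most $k$.

By (1), it remains to show that a matrix $T$ of nullity $\nu$ is a product of $\max(2,\nu)$ blocks. Let $J$ be the shift given by $J\delta_i=\delta_{i+1}$ and $J\delta_n=0$. We use the standard fact that a block triangular matrix whose two diagonal blocks have disjoint spectra is similar to their direct sum.

**Case $\nu=0$.** Suppose first that $T$ has a single eigenvalue. Take $T$ upper triangular and put $Y=1+sJ^*$. For all but finitely many $s$, both $Y$ and $TY^{-1}$ have constant diagonal and nowhere vanishing superdiagonal. So both are blocks.

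Otherwise, scale so that $\det T=1$. Up to similarity, $T=\begin{pmatrix}T_1&K\\0&T_2\end{pmatrix}$, where $T_1,T_2$ are upper triangular with disjoint spectra and $K$ is at our disposal. Let $p$ be the size of $T_1$, and put $Y=1+J$. Expanding the determinant of the Hessenberg matrix $T-zY$ gives
$$\det(T-zY)=\varphi(z)+\sum_{i\le p<j}T_{ij}\,z^{j-i}D_i(z)D_j'(z).$$
Here $D_i$ and $D_j'$ are the principal minors of $T-zY$ on the indices less than $i$ and greater than $j$, respectively. They do not vanish at $0$, and they and $\varphi$ are independent of $K$.

The polynomials $z^{j-i}D_iD_j'$ have degree at most $n-1$, and their orders of vanishing at $0$ take all the values $1,\dots,n-1$. So $K$ can be chosen to prescribe the coefficients of $z,\dots,z^{n-1}$. Choose it so that $\det(T-zY)=(1-z)^n$. The subdiagonal of $T-Y$ vanishes nowhere, so $T-Y$ has rank $n-1$. Thus $TY^{-1}$ is a block, as is $Y$.

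**Case $\nu=1$.** If $T$ is nilpotent, it is a block, and (1) applies. Otherwise, up to similarity, $T$ is invertible and upper triangular on the span of $\delta_1,\dots,\delta_m$, where $1\le m<n$, and
$$T\delta_i=i\,\delta_{i+1}+\delta_1\quad(m<i<n),\qquad T\delta_n=0.$$
Put $X_0=TJ^*$. Then $(X_0+x\delta_1^*)J=T$ for every vector $x$.

We claim that no eigenvector of $X_0$ has first coordinate $0$. Such an eigenvector would be $Jy$, with $y\ne0$, $y_n=0$ and $Ty=zJy$. Here $z\ne0$, because $\ker T=\mathbb C\delta_n$. Coordinates $m+1,m,\dots,2$ give in turn $y_m=\dots=y_1=0$. The later coordinates give $(i-z)y_i=0$ for $m<i<n$, so at most one $y_i$ is nonzero. The first coordinate gives $\sum_iy_i=0$. Hence $y=0$, a contradiction.

Consequently the linear map $x\mapsto\delta_1^*\operatorname{adj}(z-X_0)x$ is injective, since its kernel is an $X_0$-invariant subspace of $\ker\delta_1^*$. It therefore maps onto the polynomials of degree less than $n$. As in classical pole placement, the identity
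$$\det(z-X_0-x\delta_1^*)=\det(z-X_0)-\delta_1^*\operatorname{adj}(z-X_0)x$$
lets us make $X_0+x\delta_1^*$ nilpotent. Its rank is at least $\operatorname{rank}T=n-1$, so it is a block.

**Case $\nu=2$.** Up to similarity, $T=T_0\oplus J_p\oplus J_q$, where $T_0$ is invertible of size $m\ge0$ and $J_p,J_q$ are nilpotent Jordan blocks. The two zero columns of $T_1=I_m\oplus J_p\oplus J_q$ can be filled in two ways to give a permutation matrix. The two permutations differ by a transposition, so one of them is even.

Every even permutation of $n$ letters is a product of two $n$-cycles [B]. Therefore $T_1=P_1P_2Q_1Q_2$, where $P_1,P_2$ are matrices of $n$-cycles and $Q_1,Q_2$ are diagonal projections of rank $n-1$. Put $X=P_1(P_2Q_1P_2^{-1})$ and $Y=P_2Q_2$. Each is the matrix of an $n$-cycle with one entry deleted, hence a nilpotent block, and $XY=T_1$.

Reorder the basis so that $X=J$. Choose $W_0$ similar to $T_0$ and lower triangular for the induced order on the $m$ coordinates of $I_m$. Let $W$ act as $W_0$ on these coordinates and as the identity on the others. Then $WX$ is strictly lower triangular of rank $n-1$, so it is a block. The product $(WX)Y=WT_1$ is similar to $T$.

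**Case $\nu\ge3$.** Choose a nilpotent block $X$ whose range contains that of $T$. Write $T=XS$ with $\ker S=\ker T$. Choose nonzero vectors $x\in\ker X$ and $y\in\ker T$. Then $T=X(S+xy^*)$, and $S+xy^*$ has kernel $\ker T\cap y^\perp$, of dimension $\nu-1$. Induction on $\nu$ completes the proof. ∎
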